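\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\def\prf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Tr{{\rm Tr}}
\def\Re{{\rm Re}\,}
\def\dd{{\rm d}}
\def\l{\lambda}
\def\d{\delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\o{\omega}
\def\ra{\rightarrow}

\begin{document}

\title{Lyapunov exponents of large linear systems\\
driven by coloured Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We study the Lyapunov exponents of the equation
$$\partial_s X_{s,t}=L_sX_{s,t},\quad s\ge t,$$
where $L$ is a stationary Gaussian process of $N\times N$ matrices with
covariance kernel $k$. Their distribution for large $N$ was found by Newman
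when $L$ is a white noise. We solve the problem for a non-zero correlation
time. The empirical law of the exponents converges, its limit is given by
a system of Kraichnan type, and the largest exponent converges to the
edge of this limit. For symmetric Ornstein--Uhlenbeck matrices the edge is the
largest root of an equation involving one Bessel function. The main estimate
shows that the limits of large time and large dimension commute.

\vspace{1cm}
\noindent{\bf Mathematics Subject Classification:} 37H15, 60B20, 46L54, 45G10.

\section{Introduction}

The subject of this article is the linear equation
\begin{equation}\label{ode}
\partial_s X^N_{s,t}=L^N_sX^N_{s,t},\qquad X^N_{t,t}=I,
\end{equation}
where $L^N$ is a centered stationary Gaussian process of real $N\times N$
matrices with
\begin{equation}\label{cov}
\E\big[L^N_s(i,j)L^N_t(i',j')\big]
=\frac{k(s-t)}{N}\big(\d_{ii'}\d_{jj'}+\tau\,\d_{ij'}\d_{ji'}\big).
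\end{equation}
The parameter $\tau\in[-1,1]$ measures the symmetry. The matrices are symmetric
for $\tau=1$ and have independent entries for $\tau=0$. Denote by
$s_1\ge\cdots\ge s_N$ the singular values of a matrix. By the subadditive
ergodic theorem, the Lyapunov exponents
$$\l_i^N=\lim_{T\ra\infty}\frac1T\log s_i(X^N_{T,0})$$
exist almost surely and are not random. We want to know how they are
distributed when $N$ is large.

For white noise the answer goes back to Newman \cite{Ne}: the exponents are
evenly spaced, so the limiting law is uniform (see also \cite{IS}).
The analogue for products of independent matrices is the triangle
law \cite{Ne,IN,HP}. These results use the fact that the frame carried
by the flow is independent of the next matrix. This fails as soon as the noise
has a memory, which it does in most applications. Examples are May's
stability problem \cite{Ma} with interactions that vary in time, and the
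separation of nearby particles in a random flow. To our knowledge, the limiting
law had not been found for any non-zero, finite correlation time.

\medskip

More is known when $N$ goes to infinity first. Then $X^N_{t,0}$ converges to the
solution $X_t$ of a linear equation driven by a semicircular process.
Frisch and Bourret \cite{FB} observed that the trace $H(t)$ of $X_t$ solves
Kraichnan's equation \cite{Kr}, which here reads
\begin{equation}\label{kr}
H'(t)=\tau\int_0^t k(t-u)H(t-u)H(u)\,\dd u,\qquad H(0)=1 .
\end{equation}
Guionnet and Mazza \cite{GM} found the growth of $H$ for non-negative kernels
by writing $H$ as a sum over non-crossing pairings. Their formula was
later applied to spin glass dynamics \cite{DGM}, and the same limit
appears in the theory of signature kernels \cite{CT}. With this order of
limits, the exponents of products of free operators were computed in
\cite{Ka,HM}. Growth rates for matrices with independent entries were
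obtained by mean field methods in \cite{SCS,Fe}.

These results do not determine the $\l^N_i$, because the two limits need not
commute. Replace $L^N$ by the constant nilpotent shift on $\R^N$. All the
exponents vanish, whereas taking $N$ to infinity first gives the arcsine law
on $[-1,1]$. The order of limits is a familiar obstacle to defining a
density of Lyapunov exponents for large systems \cite{Ru,Si}. Subadditivity
bounds $\l_1^N+\cdots+\l_r^N$ from above by its finite time analogue, and the
difficulty is the lower bound.

\medskip

We write $\hat k(\o)=\int e^{-i\o t}k(t)\dd t$ and
$\hat k*f(\o)=\int\hat k(\o-\o')f(\o')\frac{\dd\o'}{2\pi}$. The following
assumption is in force in the whole article.

\medskip
\noindent{\bf Hypothesis:} The covariance $k$ is continuous and integrable, and
there are $c,m>0$ such that
\begin{equation}\label{hypo}
\hat k(\o)\ge c(1+|\o|)^{-m},\qquad\o\in\R .
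\end{equation}
This covers $k(t)=e^{-\d|t|}$, all Mat\'ern kernels, and the sum of any of these
with a continuous integrable covariance. The sign of $k$ is free.
Analytic kernels such as $e^{-t^2}$ are not covered.

\medskip

Our first result describes the whole spectrum.

\begin{theo}\label{spectrum}
The measures $N^{-1}\sum_i\d_{\l_i^N}$ converge weakly to a compactly supported
probability measure $\mu$, which is determined as follows. For $\l\in\R$ and
$\eta>0$, the system
\begin{equation}\label{dyson}
a=\eta+\hat k*\frac{a}{a^2+|z|^2},\qquad
z=\l+i\o-\tau\,\hat k*\frac{\bar z}{a^2+|z|^2}
\end{equation}
has a unique continuous solution $a(\o)>0$, $z(\o)\in\C$ with $a$ and $z-i\o$
bounded. Set
$$F_\eta(\l)=\frac12+\int_\R\frac{\Re z(\o)}{a(\o)^2+|z(\o)|^2}\,\frac{\dd\o}{2\pi}.$$
Then, for all $\l_1<\l_2$,
$$\int_{\l_1}^{\l_2}\mu((-\infty,\l])\,\dd\l
=\lim_{\eta\downarrow0}\int_{\l_1}^{\l_2}F_\eta(\l)\,\dd\l .$$
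\end{theo}

This is proved in Corollary \ref{exist} and Section \ref{whole}.
The largest exponent can be expressed through Kraichnan's equation alone. Let
$\l_c=\limsup_{t\ra\infty}t^{-1}\log|H(t)|$. For $\l>\l_c$, let
$$m_\l(\o)=\Big|\int_0^\infty e^{-(\l+i\o)t}H(t)\,\dd t\Big|,$$
and let $K_\l$ be the operator on $L^2(\R,\frac{\dd\o}{2\pi})$ with kernel
$m_\l(\o)\hat k(\o-\o')m_\l(\o')$.

\begin{theo}\label{top}
As $N\ra\infty$, $\l_1^N$ converges to
$$\l_*=\max{\rm supp}\,\mu=\inf\{\l>\l_c:\ \|K_\l\|<1\}.$$
1) If $\tau=1$ and $k(t)=e^{-\d|t|}$, then $\l_*$ is the largest root of
$$J_{2\l/\d-1}(4/\d)=0,$$
where $J_\nu$ is the Bessel function of order $\nu$.

\noindent 2) If $\tau=0$, then $-\l_*^2$ is the bottom of the spectrum of
$-\partial_t^2-k(t)$ on $L^2(\R)$. For $k(t)=e^{-\d|t|}$, $\l_*$ is
the largest root of $J'_{2\l/\d}(2/\d)=0$.
\end{theo}

The proof is in Section \ref{largest}. It follows that for large $N$ the system
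$\dot x=(L^N_t-\gamma)x$ is almost surely stable if $\gamma>\l_*$ and unstable
if $\gamma<\l_*$. The Schr\"odinger operator in 2) is the one
which appears, with the limits in the other order, in \cite{SCS}.

Both theorems rest on an estimate which holds in greater generality.

\begin{theo}\label{rate}
Let $B$ be a measurable stationary ergodic process of real $N\times N$ matrices,
independent of $L^N$, with $\|B_t\|\le b$. Replace $L^N$ by $B+L^N$ in
(\ref{ode}). There is a constant $C$, depending only on $k$ and $b$, such that
for all $1\le r\le N$ and $T>0$,
$$0\le\frac1T\,\E\sum_{i=1}^r\log s_i(X^N_{T,0})-\sum_{i=1}^r\l_i^N
\le\frac{C\,r\log(eN/r)}{T}.$$
\end{theo}

For instance, $B$ may be a fixed matrix of interactions, or the nilpotent
shift above.

\medskip

Our strategy is that of \cite{GM}. We expand the limiting evolution over
non-crossing pairings, read its growth from a Laplace transform, and obtain
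lower bounds by cutting time into boxes. In \cite{GM} the pairings which join
different boxes are non-negative and can be discarded. At finite $N$ there
is no such positivity, and the cost of each junction has to be estimated.
The use of noise to glue pieces of a matrix product comes from work on
stochastic stability \cite{LY,FGQ}, where the dimension is fixed and the noise is
independent in time. It is also related to the Gaussian regularization of
determinants in \cite{Sn}. The new point is a cost of order $r\log(eN/r)$ for
noise which is correlated in time and may be symmetric. To identify $\mu$ we
combine Girko's hermitization \cite{Gi} with a formula of Thouless type \cite{Th}.

\medskip

The article is organized as follows. Section \ref{free} describes the limit at
a fixed time. Theorem \ref{rate} and the existence of $\mu$ are proved in Section
\ref{additive}. Section \ref{largest} deals with the largest exponent, and
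Section \ref{whole} with the whole spectrum.

\section{Description of the large $N$ limit by non-crossing pairings}\label{free}

\subsection{The free evolution}

Let $S$ and $S'$ be two free centered semicircular processes with covariance
$k$, in a von Neumann algebra ${\cal A}$ with a faithful normal tracial state
$\phi$. Set
$$L_t=\sqrt{\tfrac{1+\tau}2}\,S_t+i\sqrt{\tfrac{1-\tau}2}\,S'_t .$$
This process is stationary and norm continuous, and
$\|L_t\|\le\kappa:=4\sqrt{k(0)}$. By the free Wick formula, the trace of a word in
the $L_t$ and $L_t^*$ is a sum over the non-crossing pairings of its letters.
Each pairing contributes the product of the weights
$$\phi(L_sL_t)=\phi(L_s^*L_t^*)=\tau k(s-t),\qquad
\phi(L_s^*L_t)=\phi(L_sL_t^*)=k(s-t)$$
of its pairs. The solution of $\partial_tX_t=L_tX_t$, $X_0=1$, is
\begin{equation}\label{picard}
X_t=\sum_{n\ge0}\int_{0<t_1<\cdots<t_n<t}L_{t_n}\cdots L_{t_1}\,\dd t_1\cdots\dd t_n .
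\end{equation}
We write $\|Y\|_2^2=\phi(Y^*Y)$, and $\mu_T$ for the spectral law of
$T^{-1}\log|X_T|$. It is supported in $[-\kappa,\kappa]$. We shall use the
identity of Fuglede and Kadison \cite{FuK}: along a $C^1$ path of invertible
operators,
\begin{equation}\label{fk}
\partial\,\phi(\log|Y|)=\Re\phi(Y^{-1}\partial Y).
\end{equation}

\begin{lem}\label{ladder}
The function $H(t)=\phi(X_t)$ is the solution of (\ref{kr}). Moreover,
$\|X_t\|_2^2=\sum_{j\ge0}\ell_j(t)$, where
$$\ell_j(t)=\int\prod_{i=1}^jk(u_i-v_i)\prod_{i=0}^j
H(u_{i+1}-u_i)H(v_{i+1}-v_i)\prod_{i=1}^j\dd u_i\,\dd v_i$$
and the integral is over $0=u_0<\cdots<u_{j+1}=t$ and $0=v_0<\cdots<v_{j+1}=t$.
\end{lem}

\prf
Insert the Wick formula in (\ref{picard}). There are at most $4^n$ non-crossing
pairings of $2n$ letters, so all the sums converge absolutely. Sorting the
pairings by the partner of the latest letter gives (\ref{kr}), as in
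\cite[Lemma 2.1]{GM}. The sign of the kernel plays no role in this step, and
uniqueness follows from Gronwall's lemma.

In the expansion of $\phi(X_t^*X_t)$, call a pair a rung if it has one letter in
each factor. The rungs are nested, and a pair which is not a rung cannot enclose
an end of a rung. So $j$ rungs cut each factor into $j+1$ intervals, and each
interval carries an arbitrary non-crossing pairing. Summing over these pairings
gives the factors $H$.
\qed

\begin{lem}\label{norms}
There is $C<\infty$ such that
$1\le\|X_t\|_2\le\|X_t\|\le C(1+t)^{3/2}\|X_t\|_2$. Consequently the limit
\begin{equation}\label{defstar}
\l_*:=\lim_{t\ra\infty}\frac1t\log\|X_t\|_2=\lim_{t\ra\infty}\frac1t\log\|X_t\|
\end{equation}
exists.
\end{lem}

\prf
By (\ref{fk}), $\phi(\log|X_t|)=0$, so $\|X_t\|_2\ge1$ by Jensen's inequality.
Bo\.zejko's inequality \cite{Bo} (see also \cite[Theorem 5.3.4]{BS}) states that
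$\|Y\|\le(j+1)\|Y\|_2$ if $Y$ belongs to the $j$-th homogeneous chaos of a
semicircular family. Hence $\|Y\|\le(n+1)^{3/2}\|Y\|_2$ if $Y$ is a norm limit of
polynomials of degree at most $n$. Apply this to the series (\ref{picard})
truncated at $n=\lceil e\kappa t\rceil$. The remainder has norm at most
$\sum_{j>n}(\kappa t)^j/j!\le e^{e\kappa t-n}\le1$, which gives the inequality.
The limit exists because $\log\|X_t\|$ is subadditive.
\qed

From now on, (\ref{defstar}) is the definition of $\l_*$.

\subsection{Convergence at a fixed time}

The standard bound on the norm of a Gaussian matrix gives, for every $N$,
\begin{equation}\label{gauss}
\E\|L_t^N\|\le\kappa,\qquad\E\|L^N_s-L^N_t\|\le4\sqrt{2(k(0)-k(s-t))}.
\end{equation}
We work with a measurable version of $L^N$, whose paths are then locally
integrable. The variable $\int_0^T\|L^N_t\|\dd t$ is the supremum of
$\int_0^T\langle Z_t,L^N_t\rangle\dd t$ over deterministic functions $Z$ of trace
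norm at most one. Here $\langle Z,Z'\rangle=\Tr(Z^tZ')$. By (\ref{cov}), each of
these integrals has variance at most $2\|k\|_1T/N$. Gaussian concentration
therefore gives
\begin{equation}\label{conc}
\P\Big(\int_0^T\|L^N_t\|\dd t>(\kappa+x)T\Big)\le e^{-x^2NT/(4\|k\|_1)},
\qquad x>0 .
\end{equation}

\begin{lem}\label{fixed}
Fix $T>0$. The empirical law of the $T^{-1}\log s_i(X^N_{T,0})$ converges to
$\mu_T$ in probability, and $\E\log\|X^N_{T,0}\|$ converges to $\log\|X_T\|$.
\end{lem}

\prf
We use the following result \cite{Vo,Sc}. The normalized trace and the norm of
any polynomial in independent symmetric and antisymmetric Gaussian matrices
converge almost surely to those of the same polynomial in free semicircular
variables, the antisymmetric ones being multiplied by $i$.

Replace $L^N_t$ by $L^N_{\lfloor nt\rfloor/n}$ and truncate the Picard series at
order $n$. The result is such a polynomial. By (\ref{gauss}) and (\ref{conc}),
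it approximates $X^N_{T,0}$ in norm, in probability, uniformly in $N$ as
$n\ra\infty$. The same approximation holds for $X_T$. Finally,
$|\log s_i(X^N_{T,0})|\le\int_0^T\|L^N_t\|\dd t$, so (\ref{conc}) allows us to take
logarithms and expectations.
\qed

\section{Almost additivity statements}\label{additive}

In this section we work in the setting of Theorem \ref{rate} and put
$A_t=B_t+L^N_t$. The letter $C$ denotes constants which depend only on $k$ and
$b$. Let $M_I$ be the propagator of $A$ over the interval $I$, and set
$$S_r(I)=\sum_{i=1}^r\log s_i(M_I)=\log\|{\wedge^r}M_I\|,\qquad
\alpha_r(T)=\E S_r([0,T]).$$
The function $S_r$ is subadditive. Adding or removing an interval $I'$ at one
end of $I$ changes it by at most $r\int_{I'}\|A_t\|\dd t$. Also,
\begin{equation}\label{king}
\l_1^N+\cdots+\l_r^N=\lim_{T\ra\infty}\frac{\alpha_r(T)}T=\inf_{T>0}\frac{\alpha_r(T)}T .
\end{equation}

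Fix $\rho=1/100$ and $\e=\rho/(b+\kappa+1)$. We call an interval $I$ of length $\e$
{\it good} if $\int_I\|A_t\|\dd t\le\rho$. The next lemma says that on a good
interval the noise puts two given subspaces in general position.

\begin{lem}\label{small}
Let $I$ be a deterministic interval of length $\e$. Let $U,V$ be $N\times r$
matrices with orthonormal columns, which are measurable functions of
$(A_t)_{t\notin I}$. Let $n(\eta)$ be the number of singular values of
$\Phi=U^tM_IV$ in $[0,\eta]$. Then, for $0<\eta\le1$,
$$\E\big[n(\eta)^2\,1_{\{I\ {\rm good}\}}\big]\le C\,\eta\,r^2\sqrt{N/r}.$$
\end{lem}

\prf
Since $n(\eta)\le r$, we may assume $\eta\le1/2$. The proof has three steps.

\medskip\noindent
{\it 1. A local component of the noise.}
Choose a smooth $h\ge0$ supported inside $I$ with $\int h=1$, the same for all $I$
up to translation. By (\ref{hypo}),
$v^{-1}:=\int|\hat h|^2\hat k^{-1}\frac{\dd\o}{2\pi}$ is finite. Thus $h$ belongs
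to the Cameron--Martin space of the scalar process with covariance $k$. Projecting
each entry of $L^N$ on this direction, we get
$$L^N_t=L'_t+h(t)G .$$
Here $G$ is a Gaussian matrix, independent of $(L',B)$, whose covariance is
(\ref{cov}) with $k(s-t)$ replaced by $v$. We condition on $(L',B)$. Then $U$ and
$V$ are fixed, and $\Phi$ is a smooth function of $G$. For an $r\times r$ matrix
$W$ put
$$Z_W=UWV^t+\tau\,VW^tU^t .$$
Gaussian integration by parts says that for every Lipschitz function $\psi$,
\begin{equation}\label{ibp}
\E\big[\langle W,U^tGV\rangle\,\psi(G)\big]=\frac vN\,\E\,D\psi(G)[Z_W].
\end{equation}

\medskip\noindent
{\it 2. An upper bound on a divergence.}
Let $F(\Phi)=\Phi(\Phi^t\Phi+\eta^2)^{-1/2}$, so that $\|F\|\le1$. Let
$\chi=\theta(\int_I\|A_t\|\dd t)$, where $\theta$ equals one on $[0,\rho]$, vanishes
on $[2\rho,\infty)$ and is affine in between. As a function of $G$, $\chi$ is
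$\rho^{-1}$-Lipschitz for the operator norm. Define a linear operator on
$r\times r$ matrices by ${\cal M}W=D\Phi[Z_W]$. Apply (\ref{ibp}) to
$\psi=\chi\langle W,F(\Phi)\rangle$ and sum over an orthonormal basis of matrices
$W$. We obtain
$$\frac Nv\,\E\big[\chi\langle F(\Phi),U^tGV\rangle\big]
=\E\big[\chi\,\Tr(DF(\Phi)\circ{\cal M})\big]+\E\,D\chi[Z_{F(\Phi)}].$$
The last term is at most $2/\rho$ in absolute value. For the Hilbert--Schmidt norm
we have $\|F\|_{\rm HS}\le\sqrt r$ and $\E\|U^tGV\|_{\rm HS}^2\le2vr^2/N$. Therefore
\begin{equation}\label{upper}
\E\big[\chi\,\Tr(DF(\Phi)\circ{\cal M})\big]\le C\,r^{3/2}N^{1/2}.
\end{equation}

\medskip\noindent
{\it 3. A lower bound on the same divergence.}
Suppose that $\chi>0$. Every propagator over a subinterval of $I=[t_0,t_1]$ is then
within $e^{2\rho}-1$ of the identity. In particular $\|\Phi\|\le2$ and
$\|\Phi-U^tV\|\le e^{2\rho}-1$. We have
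$${\cal M}W=\int_Ih(t)\,U^tM_{[t,t_1]}Z_WM_{[t_0,t]}V\,\dd t,\qquad
U^tZ_WV=W+\tau\,(U^tV)W^t(U^tV).$$
As $\|Z_W\|_{\rm HS}\le2\|W\|_{\rm HS}$, it follows that
\begin{equation}\label{approx}
\|{\cal M}W-W-\tau\Phi W^t\Phi\|_{\rm HS}\le3(e^{4\rho}-1)\|W\|_{\rm HS}
\le\tfrac14\|W\|_{\rm HS}.
\end{equation}
Write the singular value decomposition $\Phi=\sum_is_ix_iy_i^t$. We use the
orthonormal basis
$$W^+_{ii}=x_iy_i^t,\qquad W_{ij}^\pm=\frac{x_iy_j^t\pm x_jy_i^t}{\sqrt2}\quad(i<j).$$
Since $\Phi(W^\pm_{ij})^t\Phi=\pm s_is_jW^\pm_{ij}$, (\ref{approx}) gives
$$\langle W_{ij}^\pm,{\cal M}W^\pm_{ij}\rangle\ge\tfrac34-s_is_j .$$

Let $f(s)=s(s^2+\eta^2)^{-1/2}$. The matrix $F(\Phi)$ is the upper right block of
$f$ applied to the symmetric matrix
$\left(\begin{smallmatrix}0&\Phi\\ \Phi^t&0\end{smallmatrix}\right)$, whose
eigenvalues are the $\pm s_i$. By the formula for the derivative of a matrix
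function, $DF(\Phi)$ is diagonal in our basis. Its eigenvalue on $W^\pm_{ij}$ is
the divided difference
$$\frac{f(s_i)-f(\pm s_j)}{s_i\mp s_j}\ge0,$$
read as $f'(s_i)$ when the two points coincide.

We now sum over the basis. The terms with $s_is_j\le1/4$ are non-negative. Among
them are $n(\eta)^2$ terms with $s_i,s_j\le\eta$, and each of these is at least
$\frac12f'(\eta)=2^{-5/2}\eta^{-1}$. If $s_is_j>1/4$, then $s_i,s_j\ge1/8$. The
divided difference is then at most $8$, and the term is at least $-32$. Hence
$$\Tr(DF(\Phi)\circ{\cal M})\ge2^{-5/2}\eta^{-1}n(\eta)^2-32r^2 .$$
Since $\chi=1$ when $I$ is good and $r^2\le r^{3/2}N^{1/2}$, the lemma follows from
(\ref{upper}).
\qed

\begin{prop}\label{junction}
For all $T>0$ and $r\le N$, $\ \alpha_r(2T)\ge2\alpha_r(T)-Cr\log(eN/r)$.
\end{prop}

\prf
By stationarity it is enough to bound the expectation of
$$\Delta=S_r([-T,0])+S_r([0,T])-S_r([-T,T]).$$
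We move the junction from time $0$ to a nearby good interval. Let
$I_j=[(j-1)\e,j\e]$, and let $J$ be the first $j\ge1$ such that
$\int_0^{j\e}\|A_t\|\dd t\le j\rho$. Then $I_J$ is good. By (\ref{conc}) with $x=1$,
\begin{equation}\label{tail}
\P(J>j)\le e^{-j\e/(4\|k\|_1)}.
\end{equation}

Suppose that $j\e\le T$. Let the columns of $V_j$ be the first $r$ left singular
vectors of $M_{[-T,(j-1)\e]}$. Let those of $U_j$ be the first $r$ right singular
vectors of $M_{[j\e,T]}$. They can be chosen as measurable functions of
$(A_t)_{t\notin I_j}$. Put $\Phi_j=U_j^tM_{I_j}V_j$. Testing
${\wedge^r}M_{[-T,T]}$ against the singular vectors at the two outer ends gives
$$S_r([-T,T])\ge S_r([-T,(j-1)\e])+S_r([j\e,T])+\log|\det\Phi_j| .$$
If $n_j$ is the counting function of the singular values of $\Phi_j$, we deduce
$$\Delta\le2r\int_0^{j\e}\|A_t\|\dd t+D_j,\qquad
D_j:=\int_0^1n_j(\eta)\frac{\dd\eta}\eta\ge-\log|\det\Phi_j| .$$
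For $j\e>T$ the same bound holds with $D_j=0$, because
$\Delta\le2r\int_0^T\|A_t\|\dd t$. In all cases $\Delta\le2r\rho J+D_J$.

By Minkowski's inequality and Lemma \ref{small},
$$\big\|D_j1_{\{I_j\ {\rm good}\}}\big\|_{L^2(\P)}
\le r\int_0^1\min\big(1,C\eta^{1/2}(N/r)^{1/4}\big)\frac{\dd\eta}\eta
\le Cr\log(eN/r).$$
The Cauchy--Schwarz inequality now gives
$$\E\Delta\le2r\rho\,\E J+Cr\log(eN/r)\sum_{j\ge1}\P(J=j)^{1/2},$$
and we conclude with (\ref{tail}).
\qed

\noindent{\bf Proof of Theorem \ref{rate}.}
The first inequality is (\ref{king}). Applying Proposition \ref{junction} at the
times $T,2T,4T,\ldots$ gives
$$\frac{\alpha_r(2^nT)}{2^nT}\ge\frac{\alpha_r(T)}T-\frac{Cr\log(eN/r)}T\sum_{i=1}^n2^{-i}.$$
Let $n$ go to infinity and use (\ref{king}) again.
\qed

For a compactly supported probability measure $\nu$ and $\theta\in[0,1]$, let
$\Lambda_\nu(\theta)$ be the integral over $(0,\theta)$ of the non-increasing
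quantile function of $\nu$.

\begin{cor}\label{exist}
Take $B=0$. There is a probability measure $\mu$ on $[-\kappa,\kappa]$ such that
$$\lim_{N\ra\infty}\frac1N\sum_{i=1}^N\d_{\l_i^N}=\mu=\lim_{T\ra\infty}\mu_T .$$
Moreover, for $0<\theta\le1$ and $T>0$,
\begin{equation}\label{sandwich}
\Lambda_{\mu_T}(\theta)-\frac{C\theta\log(e/\theta)}T\le\Lambda_\mu(\theta)\le\Lambda_{\mu_T}(\theta).
\end{equation}
\end{cor}

\prf
Let $r=\lceil\theta N\rceil$. By Lemma \ref{fixed} and (\ref{conc}),
$\alpha_r(T)/(NT)$ converges to $\Lambda_{\mu_T}(\theta)$. By Theorem \ref{rate},
every limit point of $N^{-1}\sum_{i\le r}\l_i^N$ lies between the two outer terms
of (\ref{sandwich}). Letting $T\ra\infty$, we see that this sequence and
$\Lambda_{\mu_T}(\theta)$ converge to the same limit. All the measures involved are
supported in $[-\kappa,\kappa]$, and the functions $\Lambda$ are concave. Their
derivatives, which are the quantile functions, therefore converge almost
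everywhere. This is weak convergence.
\qed

The same proof applies to any sequence $B^N$ as in Theorem \ref{rate}, with $b$
fixed, for which the empirical laws at each fixed time have a deterministic
limit in probability.

\section{Asymptotic behaviour of the largest exponent}\label{largest}

We first show that no exponent escapes from the support of $\mu$. We then
compute the edge, in an explicit example and in general.

\begin{prop}\label{edge}
We have $\lim_{N\ra\infty}\l_1^N=\max{\rm supp}\,\mu=\l_*$.
\end{prop}

\prf
By (\ref{king}) and Lemma \ref{fixed},
$\limsup_N\l_1^N\le T^{-1}\log\|X_T\|$ for each $T$. Thus $\limsup_N\l_1^N\le\l_*$.
By weak convergence, $\max{\rm supp}\,\mu\le\liminf_N\l_1^N$. It remains to show
that $\max{\rm supp}\,\mu\ge\l_*$.

The spectral projection of $|X_T|^2$ on $[\frac12\|X_T\|_2^2,\infty)$ has trace at
least
$$\theta_T:=\frac{\|X_T\|_2^2}{2\|X_T\|^2}\ge\frac1{C(1+T)^3},$$
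by Lemma \ref{norms}. Using (\ref{sandwich}) at $\theta_T$, we get
$$\max{\rm supp}\,\mu\ge\frac{\Lambda_\mu(\theta_T)}{\theta_T}
\ge\frac{\log\|X_T\|_2-\frac12\log2-C\log(e/\theta_T)}T .$$
The right hand side converges to $\l_*$.
\qed

\subsection{Exponential covariances in the symmetric case}

Let $\tau=1$ and $k(t)=e^{-\d|t|}$, and denote by $H_\d$ the solution of
(\ref{kr}). By \cite[Proposition 4.2]{GM}, the abscissa of convergence $\l_c(\d)$
of the Laplace transform of $H_\d$ is the largest root of
$J_{\l/\d-1}(2/\d)=0$. The next result therefore proves 1) in Theorem \ref{top}.

\begin{prop}\label{bessel}
We have $\|X_t\|_2^2=H_{\d/2}(2t)$, and hence $\l_*=\l_c(\d/2)$.
\end{prop}

\prf
A word in the expansion of $X_t^*X_t$ has its latest letters in the middle. Read
its $2n$ letters in decreasing order of time. The letters already read form a
segment, and each new letter is added at its left or right end.

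Fix one of the $2^{2n}$ sequences of ends, and a non-crossing pairing. Call a
letter open if it has been read and its partner has not. A new letter either
becomes open, or is paired with the open letter nearest to it, since any other
choice forces a crossing. Thus the number of open letters follows a Dyck path,
and this gives a bijection between non-crossing pairings and Dyck paths. If
$q(u)$ is the number of open letters at time $u$, the weight of the pairing is
$\exp(-\d\int_0^tq(u)\dd u)$. Therefore
$$\|X_t\|_2^2=\sum_{n\ge0}2^{2n}\sum_{\rm Dyck\ paths}
\int_{0<t_1<\cdots<t_{2n}<t}e^{-\d\int_0^tq(u)\dd u}\,\dd t_1\cdots\dd t_{2n}.$$
The same argument, with one end only, gives this formula for $H_\d(t)$ without
the factor $2^{2n}$. Rescaling time by $2$ proves the identity, and
(\ref{defstar}) gives $\l_*$.
\qed

The expansion of $\l_c(\d)$ in \cite{GM} then shows that
$\l_*=2-a_0(\d/2)^{2/3}+O(\d)$ as $\d\ra0$, with $a_0\simeq2.34$.

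\subsection{General covariances}

\begin{prop}\label{bs}
We have $\l_*=\inf\{\l>\l_c:\ \|K_\l\|<1\}$.
\end{prop}

\prf
Since $|H(t)|\le\|X_t\|_2$, we have $\l_c\le\l_*$. Fix $\l>\l_c$. In Lemma
\ref{ladder}, write each factor $k(u_i-v_i)$ as a Fourier integral. This gives
$$\ell_j(t)=\int_{\R^j}\Big|\int\prod_{i=0}^jH(u_{i+1}-u_i)\prod_{i=1}^j
e^{i\o_iu_i}\dd u_i\Big|^2\prod_{i=1}^j\hat k(\o_i)\frac{\dd\o_i}{2\pi}\ge0 .$$
(In the exponential, the first $i$ is the imaginary unit.) The inner integral is
the convolution of the $j+1$ functions
$u\mapsto1_{u>0}H(u)e^{i\theta_lu}$, where $\theta_l=\o_{l+1}+\cdots+\o_j$ and
$0\le l\le j$. By Plancherel's formula,
$$\int_0^\infty e^{-2\l t}\ell_j(t)\dd t
=\int_{\R^{j+1}}\prod_{l=0}^jm_\l(\xi_l)^2\prod_{l=1}^j\hat k(\xi_l-\xi_{l-1})
\prod_{l=0}^j\frac{\dd\xi_l}{2\pi}=\langle m_\l,K_\l^jm_\l\rangle .$$
Summing over $j$, we obtain
\begin{equation}\label{series}
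\int_0^\infty e^{-2\l t}\|X_t\|_2^2\,\dd t=\sum_{j\ge0}\langle m_\l,K_\l^jm_\l\rangle .
\end{equation}
Since $m_\l\in L^2$ and $\hat k$ is bounded, $K_\l$ is a symmetric Hilbert--Schmidt
operator. Its kernel is non-negative, so $\|K_\l\|$ is an eigenvalue with a
non-negative unit eigenvector $\psi$. This eigenvector vanishes where $m_\l$ does,
so $\langle m_\l,\psi\rangle>0$. The term of order $2j$ in (\ref{series}) is at
least $\|K_\l\|^{2j}\langle m_\l,\psi\rangle^2$. Hence the series converges if and
only if $\|K_\l\|<1$. The left hand side is finite for $\l>\l_*$ and infinite
for $\l<\l_*$.
\qed

To complete the proof of Theorem \ref{top}, let $\tau=0$. Then $H=1$, $\l_c=0$ and
$m_\l(\o)=(\l^2+\o^2)^{-1/2}$. By Fourier transform, $K_\l$ is equivalent to
$(\l^2-\partial_t^2)^{-1/2}k\,(\l^2-\partial_t^2)^{-1/2}$. Its norm is its largest
eigenvalue, and this is less than one if and only if $-\l^2$ lies below the
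spectrum of $-\partial_t^2-k$. When $k(t)=e^{-\d|t|}$, the decaying solution of
$-\psi''-k\psi=-\l^2\psi$ on $t>0$ is $J_{2\l/\d}(\frac2\d e^{-\d t/2})$. The ground
state is even, which gives the condition $J'_{2\l/\d}(2/\d)=0$.

\section{Limiting behaviour of the whole spectrum}\label{whole}

It remains to identify $\mu$. By Corollary \ref{exist}, this is now a question
about the free evolution. We couple $X$ with the inverse of its adjoint, with
strength $\eta$. The coupled equation has a bounded Green function, to which the
expansion over non-crossing pairings can be applied. We shall use the matrices
$$\s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\vartheta=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
Y_t=\begin{pmatrix}0&-L_t^*\\L_t&0\end{pmatrix},\quad
{\bf e}=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.$$
We write $\Pi_\pm=(1\pm\s)/2$, $\Re M=(M+M^*)/2$, and $\phi\Tr$ for
$\phi\otimes\Tr$ on ${\cal A}\otimes M_2(\C)$.

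\subsection{Uniqueness of the solution of (\ref{dyson})}

For $M\in M_2(\C)$, a direct computation gives
$$-\phi(Y_sMY_t)=k(s-t)\,{\cal S}(M),\qquad
{\cal S}(M)=\tfrac{1+\tau}2\,\vartheta^*M\vartheta+\tfrac{1-\tau}2\,\s M\s,$$
where $\phi$ acts on each entry. The map ${\cal S}$ is positive and has norm one.
For $\l\in\R$ and $\Re\eta>0$, consider the equation
\begin{equation}\label{mde}
\Xi=\hat k*{\cal S}({\cal G}),\qquad
{\cal G}(\o)=\big(\eta-i\o\s+\l\vartheta+\Xi(\o)\big)^{-1},
\end{equation}
for a bounded continuous function $\Xi:\R\ra M_2(\C)$. The fixed point argument
below follows \cite{HRS}.

\begin{lem}\label{unique}
Equation (\ref{mde}) has a unique solution with $\Re\Xi\ge0$. It is also the only
solution with $\|\Xi\|_\infty<\min(1,\Re\eta/2)$, if there is one. The function
$$w(\eta,\l)=\int_\R\Tr({\cal G}(\o)\vartheta)\frac{\dd\o}{2\pi}$$
is holomorphic on $\Re\eta>0$. For real $\eta>0$, the system (\ref{dyson}) has a
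unique solution in the class of Theorem \ref{spectrum}, and $w=2F_\eta(\l)-1$.
\end{lem}

\prf
Let ${\cal U}$ be the open convex set of those $\Xi$ such that
$\|\Xi\|_\infty<1+2k(0)/\Re\eta$ and $\Re\Xi\ge-c$ for some $c<\Re\eta/2$. The matrix
$-i\o\s+\l\vartheta$ is skew-adjoint. So for $\Xi\in{\cal U}$ we have
$\|{\cal G}\|\le2/\Re\eta$ and $\Re{\cal G}\ge0$. The holomorphic map
$\Xi\mapsto\hat k*{\cal S}({\cal G})$ therefore sends ${\cal U}$ into
$\{\Re\Xi\ge0,\ \|\Xi\|_\infty\le2k(0)/\Re\eta\}$, which is at positive distance
from the boundary of ${\cal U}$. By the Earle--Hamilton theorem \cite{EH}, such a
map of a bounded domain has a unique fixed point, which attracts every orbit.
Both kinds of solutions in the statement belong to ${\cal U}$.

The iterates of $0$ are holomorphic in $\eta$ and locally bounded, so their limit
is holomorphic. As $|\o|\ra\infty$, ${\cal G}(\o)=i\s/\o+O(\o^{-2})$, locally
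uniformly in $\eta$. Since $\Tr(\s\vartheta)=0$, $w$ is well defined and holomorphic.

For real $\eta$, the iteration preserves the form
$${\cal G}^{-1}=\begin{pmatrix}a&\bar z\\-z&a\end{pmatrix},\qquad
{\cal G}=\frac1{a^2+|z|^2}\begin{pmatrix}a&-\bar z\\z&a\end{pmatrix},\qquad a\ge\eta .$$
For matrices of this form, (\ref{mde}) is exactly (\ref{dyson}), and
$\Tr({\cal G}\vartheta)=2\Re z/(a^2+|z|^2)$. Conversely, a solution of (\ref{dyson})
with $a>0$ has $a\ge\eta$, so it gives a solution of (\ref{mde}) with $\Re\Xi\ge0$.
\qed

\subsection{The coupled evolution}

Let $\Psi_{s,t}$ be the propagator of $\psi'={\bf A}_t\psi$, where
$${\bf A}_t=\begin{pmatrix}L_t-\l&\eta\\ \eta&\l-L_t^*\end{pmatrix}.$$
Note that $\s{\bf A}_t=\eta+{\cal V}_t$, where ${\cal V}_t=\l\vartheta+Y_t$ is
skew-adjoint. Suppose that $\Re\eta\ge0$. Along a solution, with values in
$L^2({\cal A},\phi)^2$, the quantity
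$\langle\psi,\s\psi\rangle=|\Pi_+\psi|^2-|\Pi_-\psi|^2$ has derivative
$2\Re\eta\,|\psi|^2\ge0$. It follows that the operator
$Q={\bf e}^*\Psi_{T,0}{\bf e}\in{\cal A}$ satisfies $Q^*Q\ge1$. As ${\cal A}$ is
finite, $Q$ is invertible. We set
$$R_T(\eta,\l)=\phi(\log|Q|).$$

For $\Re\eta>0$, consider the operator ${\cal D}=\eta-\s\partial_t+{\cal V}$ on
$[0,T]$, with boundary conditions $\Pi_-\psi(0)=0$ and $\Pi_+\psi(T)=0$. Its
inverse has kernel
\begin{equation}\label{green}
{\bf G}(t,s)=\Psi_{t,s}(P_s-1_{s<t})\s,\qquad
P_s=\Psi_{s,0}\,{\bf e}\,Q^{-1}{\bf e}^*\Psi_{T,s}.
\end{equation}
Indeed, as a function of $t$, this kernel solves the homogeneous equation for
$t\ne s$, satisfies both boundary conditions, and jumps by $-\s$ at $t=s$.
Integration by parts gives
$\Re\langle\psi,{\cal D}\psi\rangle\ge\Re\eta\,\|\psi\|^2$. As an operator on $L^2$,
${\bf G}$ therefore satisfies
\begin{equation}\label{accr}
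\|{\bf G}\|\le1/\Re\eta,\qquad{\bf G}+{\bf G}^*\ge0 .
\end{equation}
When ${\cal V}=0$, the kernel is
$${\bf G}_0(t,s)=e^{-\eta|t-s|}(\Pi_+1_{s>t}+\Pi_-1_{s<t}),$$
which does not depend on $T$. For real $\eta>0$, (\ref{fk}) and Duhamel's formula
give $\partial R_T=\Re\int_0^T\phi\Tr(P_t\,\partial{\bf A}_t)\dd t$. Since
$P_t\s={\bf G}(t,t+)$, this reads
\begin{equation}\label{deriv}
\partial_\eta R_T=\Re\int_0^T\phi\Tr\,{\bf G}(t,t+)\,\dd t,\qquad
\partial_\l R_T=\Re\int_0^T\phi\Tr\big({\bf G}(t,t+)\vartheta\big)\dd t .
\end{equation}

\begin{lem}\label{thouless}
For every $\l\in\R$, both $\liminf_TR_T(\eta,\l)/T$ and $\limsup_TR_T(\eta,\l)/T$
converge to $\int|x-\l|\,\mu(\dd x)$ as $\eta\downarrow0$.
\end{lem}

\prf
For $\eta=0$, $\Psi_{T,0}$ is diagonal with entries $Z=e^{-\l T}X_T$ and
$(Z^*)^{-1}$. Thus $|Q|=(|Z|+|Z|^{-1})/2$ and
$$R_T(0,\l)=\int\log\cosh(T(x-\l))\,\mu_T(\dd x).$$
The kernel ${\bf G}(t,s)+{\bf G}(s,t)^*$ is continuous, because the two jumps
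cancel. It is positive by (\ref{accr}), so its diagonal values are non-negative
operators. Their trace is $2\Re\phi\Tr\,{\bf G}(t,t+)$, since $\Tr\,\s=0$. By
(\ref{deriv}), $R_T$ is non-decreasing in $\eta\ge0$. Since $\mu_T\ra\mu$, we get
$$\liminf_{T\ra\infty}\frac{R_T(\eta,\l)}T\ge\int|x-\l|\,\mu(\dd x).$$

For the upper bound, let $\Omega_T(\eta)=\phi\Tr\log^+|\Psi_{T,0}|$. We use two
facts on generalized singular values $s_u$ \cite{FK}. They do not increase under
multiplication by a contraction, and $\int_0^\theta\log s_u\,\dd u$ is subadditive
under products for each $\theta$. The first gives $R_T\le\Omega_T$. The second
shows that $\Omega_T$ is subadditive in $T$, because it is the maximum over
$\theta$ of this integral. Hence, for every $T_0>0$,
$$\limsup_{T\ra\infty}\frac{R_T(\eta,\l)}T\le\frac{\Omega_{T_0}(\eta)}{T_0}.$$
As $\eta\downarrow0$, the right hand side converges to
$\Omega_{T_0}(0)/T_0=\int|x-\l|\,\mu_{T_0}(\dd x)$. It remains to let
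$T_0\ra\infty$.
\qed

\begin{lem}\label{vitali}
For $\Re\eta>0$, the functions
$$w_T(\eta,\l)=\frac1T\int_0^T\phi\Tr\big({\bf G}(t,t+)\vartheta\big)\dd t$$
are locally bounded in $(\eta,\l)$, uniformly in $T$, and converge to $w(\eta,\l)$
as $T\ra\infty$.
\end{lem}

\prf
Let $\beta=|\l|+\kappa$, so that $\|{\cal V}_t\|\le\beta$. We have
$${\bf G}={\bf G}_0-{\bf G}_0{\cal V}{\bf G}_0+{\bf G}_0{\cal V}{\bf G}{\cal V}{\bf G}_0,$$
and $\int\|{\bf G}_0(t,s)\|^2\dd s\le1/\Re\eta$. With (\ref{accr}), this gives
$$\|{\bf G}(t,s)\|\le1+\frac\beta{\Re\eta}+\frac{\beta^2}{(\Re\eta)^2},$$
which proves the bound. By (\ref{green}), $w_T$ is holomorphic in $\eta$. By
Vitali's theorem and Lemma \ref{unique}, it is enough to prove the convergence
when $\Re\eta$ is large.

In that case ${\bf G}=\sum_n(-1)^n{\bf G}_0({\cal V}{\bf G}_0)^n$, and the kernel of
the $n$-th term is bounded by $(2\beta/\Re\eta)^n$. The time $T$ enters only through
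the domain of integration. Let $g(t-s)\in M_2(\C)$ be obtained by integrating over
all of $\R$ in this series and applying $\phi$ to each entry. By stationarity and
dominated convergence, $w_T$ converges to $\Tr(g(0-)\vartheta)$.

Sum first over the factors $\l\vartheta$. This replaces ${\bf G}_0$ by the kernel
$g_\l$ with Fourier transform $(\eta-i\o\s+\l\vartheta)^{-1}$, and ${\cal V}$ by
$Y$. Now apply the Wick formula. The first factor $Y$ is paired with a later one.
The factors between these two are paired among themselves, and so are the
remaining ones. Therefore, with $\star$ denoting convolution in time,
$$g=g_\l-g_\l\star\big(k\,{\cal S}(g)\big)\star g .$$
The Fourier transform ${\cal G}$ of $g$ thus solves (\ref{mde}). Moreover
$\|g\|_{L^1}=O(1/\Re\eta)$, so $\|\Xi\|_\infty=O(1/\Re\eta)$, and this is the
solution of Lemma \ref{unique}. The only jump of $g$ is at zero and is a
multiple of $\s$, so $\Tr(g(t)\vartheta)$ is continuous. Fourier inversion gives
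$\Tr(g(0-)\vartheta)=w(\eta,\l)$.
\qed

\noindent{\bf Proof of Theorem \ref{spectrum}.}
The convergence is Corollary \ref{exist}, and the claim about (\ref{dyson}) is in
Lemma \ref{unique}. By (\ref{deriv}) and Lemma \ref{vitali}, for $\eta>0$,
$$\lim_{T\ra\infty}\frac{R_T(\eta,\l_2)-R_T(\eta,\l_1)}T
=\int_{\l_1}^{\l_2}(2F_\eta(\l)-1)\,\dd\l .$$
By Lemma \ref{thouless}, as $\eta\downarrow0$ the left hand side converges to
$$\int\big(|x-\l_2|-|x-\l_1|\big)\mu(\dd x)
=\int_{\l_1}^{\l_2}\big(2\mu((-\infty,\l])-1\big)\dd\l .$$
This is the announced formula.
\qed

\noindent{\bf Remark:}
White noise is outside our hypothesis, but it gives a formal check. Take
$\hat k\equiv1$, $\eta=0$ and $\tau>-1$ in (\ref{dyson}). A solution with $a>0$ has
$z=\l/(1+\tau)+i\o$ and $a^2+(\Re z)^2=1/4$. Then $F_0(\l)=\frac12+\l/(1+\tau)$ for
$|\l|<(1+\tau)/2$, which is Newman's uniform law.

\end{document}
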